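\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Super-Bit Construction}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{problem*}{Open problem}

\newcommand{\bits}{\{0,1\}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Hnh}{H_{\mathrm{nh}}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\ppoly}{\mathsf{P}/\poly}
\newcommand{\npq}{\mathsf{N\tilde P}/\mathsf{qpoly}}
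\newcommand{\Kt}{\mathrm{K}^t}
\newcommand{\eps}{\varepsilon}

\title{Super One-Way Functions and the Existence of Super-Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rudich's barrier against $\NP$-natural proofs rests on \emph{super-bits}, generators that withstand nondeterministic statistical tests. Ordinary pseudorandom generators can be built from any one-way function. No such foundation was available for super-bits, and Tzameret and Zhang asked what one-wayness should mean against an adversary that can guess preimages. We give a definition and prove the following.

\begin{description}[leftmargin=6pt]
\item[A HILL theorem for super-bits:] Call a function \emph{super one-way} if every small nondeterministic circuit fails, on a noticeable fraction of instances, to output one and the same preimage on all its accepting paths. Super-bits exist if and only if super one-way functions exist. Hence any such function rules out $\NP$-natural proofs against $\ppoly$.

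\item[Optimal hardness amplification:] If some function on $n$ bits cannot be inverted in this sense with probability $1-1/\poly(n)$, then for every $\alpha<1$ some function cannot be inverted with probability $n^{-\alpha}$. Probability $\Omega(1/n)$ is always achievable.

\item[Robust demi-bits and planted problems:] A demi-bit hits every dense $\NP/\poly$ set on at least one seed. If it does so on an inverse-polynomial fraction of seeds, then super-bits exist. More generally, super-bits exist if and only if some planted problem is mildly hard to refute nondeterministically with two-sided error.

\item[A complete problem:] Polynomial-time computable super-bits exist if and only if lower bounds on time-bounded Kolmogorov complexity are mildly hard on average for nondeterministic circuits. This gives one explicit generator that is a super-bit if any polynomial-time generator is.
\end{description}
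\end{abstract}

\tableofcontents

\section{Introduction}

Much of our confidence in cryptographic pseudorandomness comes from one theorem. H\aa stad, Impagliazzo, Levin and Luby (HILL) \cite{HILL99} proved that pseudorandom generators exist exactly when one-way functions do. One therefore need not trust any particular generator: a function that is slightly hard to invert is enough. This paper proves the corresponding theorem for nondeterministic adversaries.

\subsection{Pseudorandomness against nondeterministic adversaries}

A nondeterministic circuit can recognise the outputs of a generator by guessing the seed. Rudich \cite{Rud97} observed that the opposite task, certifying that a string is random, may still be infeasible. For distributions $X,Y$ and a nondeterministic circuit $D$, write
\[
\adv_D(X,Y)=\Prb[D\text{ accepts }X]-\Prb[D\text{ accepts }Y].
\]
There is no absolute value here, so the order of the arguments matters.

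\begin{definition}[Super-bits and demi-bits \cite{Rud97}]
For $g:\bits^n\to\bits^\ell$ with $\ell>n$, let $\Hnh(g)$ be the least $s$ such that some nondeterministic circuit $D$ of size at most $s$ has $\adv_D(U_\ell,g(U_n))\ge 1/s$. A family $g_n:\bits^n\to\bits^{n+1}$ in $\ppoly$ is a \textbf{super-bit} if $\Hnh(g_n)\ge 2^{n^\eps}$ for some $\eps>0$ and all large $n$. It is a \textbf{demi-bit} if this bound holds when only circuits that reject the entire image of $g_n$ are allowed.
\end{definition}

Tzameret and Zhang \cite{TZ24} began a systematic study of these objects. They stretched demi-bits, compared super-bits with several notions of unpredictability, and characterised super-bits by \emph{super-core} predicates. Assumptions of this kind have since been applied to range avoidance, proof complexity generators and the feasible disjunction property \cite{CL24,Ila25,RWZ26,LRZ26,Kra26}.

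\subsection{Relations to barrier results}

Razborov and Rudich \cite{RR97} showed that strong generators exclude natural proofs of circuit lower bounds. Super-bits extend this to proofs that only supply witnesses of hardness. A property of $n$-variable Boolean functions is \emph{$\npq$-natural} if it holds for a $2^{-O(n)}$ fraction of them and is recognised, from the truth table, by nondeterministic circuits of size quasi-polynomial in $2^n$. It is \emph{useful against $\ppoly$} if no function family in $\ppoly$ has it infinitely often.

\begin{theorem}[\cite{Rud97}]\label{thm:rudich}
The existence of a super-bit excludes $\npq$-natural properties useful against $\ppoly$.
\end{theorem}

The two barriers have had very different support. By HILL, a natural proof in the original sense would invert \emph{every} efficient function in sub-exponential size. Theorem~\ref{thm:rudich} needs an object that is already fully pseudorandom. The super-core characterisation does not change this, since appending a super-core to a length-preserving function already gives a super-bit. The missing piece was singled out in \cite{TZ24}.

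\begin{problem*}[Tzameret and Zhang \cite{TZ24}]
Find a notion of one-way function that plays, for nondeterministic adversaries, the role that ordinary one-way functions play for deterministic ones.
\end{problem*}

\section{Contributions, significance and context}

Throughout, a task indexed by $n$ is \textbf{hard} if there is $\eps>0$ such that, for all large $n$, no nondeterministic circuit of size at most $2^{n^\eps}$ performs it. Our reductions lose only polynomial factors, so the equivalences also hold with super-polynomial security in place of this bound.

\subsection{One-way functions in the nondeterministic setting}

A \emph{transducer} $I$ is a nondeterministic circuit with additional output wires. We write $I(y)$ for the set of strings that appear on these wires in accepting computations on $y$. A small transducer can output every preimage of $y$ under an efficient function. What it may be unable to do is to make its accepting computations agree.

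\begin{definition}[Super one-way functions]\label{def:sowf}
A transducer $I$ \textbf{uniquely inverts} $f$ at $y$ if $I(y)=\{x\}$ for some $x\in f^{-1}(y)$. Its success probability is taken over $y=f(U_n)$, and it may behave arbitrarily where it fails. A function $f$ in $\ppoly$ is \textbf{super one-way} if, for some polynomial $p$, uniquely inverting $f$ with probability $1-1/p(n)$ is hard.
\end{definition}

For deterministic $I$ this is ordinary weak one-wayness. An injective function is never super one-way, in line with the result of \cite{TZ24} that length-preserving injections have no super-core. Nor can we demand negligible success. By the isolation lemma of Valiant and Vazirani \cite{VV86}, guessing a preimage that satisfies a suitable system of linear equations succeeds with probability $\Omega(1/n)$ for every $f$.

\begin{theorem*}[Informal; Theorem~\ref{thm:main}]
Super-bits exist if and only if super one-way functions exist. If they do, then for every $\alpha<1$ some function in $\ppoly$ is hard to invert uniquely with probability $n^{-\alpha}$.
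\end{theorem*}

\subsubsection{Discussion and significance for barrier results}

Together with Theorem~\ref{thm:rudich}, this puts the nondeterministic barrier on the same kind of footing as the deterministic one.

\begin{corollary*}
Suppose there is an $\npq$-natural property useful against $\ppoly$. Then for every $f$ in $\ppoly$, every polynomial $p$ and every $\eps>0$, transducers of size $2^{n^\eps}$ uniquely invert $f$ with probability $1-1/p(n)$ for infinitely many $n$.
\end{corollary*}

Rudich asked whether a demi-bit already yields a super-bit, and hence the barrier. We prove this for demi-bits whose hardness tolerates a small error.

\begin{definition}[Robust demi-bits]
A demi-bit $g$ is \textbf{robust} if, for some polynomial $p$, it is hard to accept at least a third of $\bits^{n+1}$ while accepting $g(x)$ for at most a $1/p(n)$ fraction of the seeds $x$.
\end{definition}

With $0$ in place of $1/p(n)$, every demi-bit has this property. Theorem~\ref{thm:main} shows that robust demi-bits exist if and only if super-bits do. We do not settle Rudich's question for arbitrary demi-bits.

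\subsubsection{Applications in proof complexity}

The same argument applies to any pair of samplable ``null'' and ``planted'' distributions. Neither has to resemble the uniform distribution, and the sampler need not stretch its input. This is a nondeterministic counterpart of a theorem of Goldreich \cite{Gol90}. For example:

\begin{corollary*}[Informal; Corollary~\ref{cor:sat}]
Consider 3CNFs with $n$ variables and a fixed polynomial number $r(n)\ge 7n\ln n$ of clauses. If it is hard to accept almost all unsatisfiable formulas while rejecting almost all satisfiable ones, then super-bits exist.
\end{corollary*}

This links two standard sources of hard tautologies, circuit lower bounds and random CNFs. A proof system with short proofs of a super-polynomial lower bound for a noticeable fraction of truth tables gives an $\npq$-natural property. It would therefore give, infinitely often, sub-exponential certificates of unsatisfiability for random formulas with $O(n\log n)$ clauses, sound on all but a small fraction of the satisfiable formulas. For comparison, the fully sound polynomial-size certificates of \cite{FKO06} need about $n^{1.4}$ clauses.

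\subsubsection{Applications in average-case complexity}

Liu and Pass \cite{LP20} characterised one-way functions by the average-case hardness of the time-bounded Kolmogorov complexity $\Kt$. Building on \cite{San20}, Tzameret and Zhang related \emph{zero-error} nondeterministic hardness of this problem to demi-bits. We show that two-sided error captures super-bits.

\begin{theorem*}[Informal; Theorem~\ref{thm:kt}]
Polynomial-time computable super-bits exist if and only if the predicate ``$\Kt(z)\ge\kappa$'' is mildly hard on average for nondeterministic circuits.
\end{theorem*}

\subsubsection{Technique overview}

The classical route from one-wayness to pseudorandomness passes through a bit that is determined by the adversary's view and yet hard to compute \cite{GL89}. A nondeterministic adversary computes any such bit by guessing the seed. We instead ask for the probability that a sampler outputs a given string.

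Lower bounds on this probability can always be certified \cite{GS86}. The known protocols for upper bounds require the verifier to hold a secret random preimage \cite{For87,AH91}. Functions whose preimage sizes can be verified without one are called \emph{size-verifiable} \cite{AGGM06,BB15}. Our central step shows that, in the absence of super-bits, \emph{every} efficient function is size-verifiable on average. The proof of the main implication has three parts.

\begin{enumerate}
\item From a sampler for $Y$ we build a generator by repetition and hashing, as in \cite{HILL99}. An attack on it separates $Y$ from each distribution of slightly higher entropy.
\item The minimax theorem combines these tests into a single score $F$, the fraction of tests that accept. A distribution proportional to $2^{-\beta F}$ turns out to be close to $Y$. Nondeterminism can certify that $F(y)$ is large, and therefore that the probability of $y$ is small.
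\item With estimates from both sides, a transducer generates a preimage bit by bit, comparing conditional probabilities with fixed random thresholds. On most inputs all accepting paths make the same choices.
\end{enumerate}

The use of minimax for computational entropy is due to Barak, Shaltiel and Wigderson \cite{BSW03}. The exponential weighting follows the deterministic duality of Vadhan and Zheng \cite{VZ12}. What matters here is that this duality can be run without ever negating a test, and that it then certifies exactly the missing side of the estimate. The last step adapts the reduction from sampling to counting \cite{JVV86}; compare also \cite{IL89}.

\subsection{Justification for the existence of super one-way functions}

Hemaspaandra, Naik, Ogihara and Selman \cite{HNOS96} showed that the polynomial hierarchy collapses if a nondeterministic machine can always output a unique satisfying assignment. Our converse direction iterates their idea of forcing a choice between two instances. In the worst case it shows that even success probability $n^{-\alpha}$, for $\alpha<1$, implies $\coNP\subseteq\NP/\poly$ (Proposition~\ref{prop:worst}). Thus super one-wayness is an average-case form of $\coNP\not\subseteq\NP/\poly$, just as one-wayness is an average-case form of $\NP\not\subseteq\ppoly$.

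The proposition applies in particular to witness isolation, where \cite{DKMW13} gave evidence against success probability above $2/3$ and an $O(1/n)$ bound for black-box procedures. Other average-case strengthenings of $\coNP\not\subseteq\mathsf{AM}$ were used in \cite{PTV11} to rule out cryptographic constructions.

\section{Preliminaries and basic concepts}

\subsection{Notations and conventions}

\begin{itemize}
\item Logarithms are binary, $[n]=\{1,\dots,n\}$, and $z[1..a]$ is the prefix of $z$ of length $a$.
\item $U_n$ is uniform on $\bits^n$. We write $Y(y)=\Prb[Y=y]$, and $Y^r$ for $r$ independent copies of $Y$. Shannon entropy, relative entropy and statistical distance are $\Ent$, $\KL$ and $\Delta$.
\item The size $|C|$ of a circuit bounds its numbers of inputs and outputs. A circuit \emph{samples} the distribution of its output on a uniform input. An ensemble is \emph{samplable} if it is sampled by polynomial-size circuits.
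\item A circuit family is \emph{uniform} if it can be printed in polynomial time. Adversaries are always non-uniform.
\item The error parameters $\delta,\eta$ are reciprocals of positive integers, and polynomials take positive integer values.
\end{itemize}

\subsection{Computational models}

A nondeterministic circuit accepts $y$ if it outputs $1$ for some setting of its witness inputs. Consider a transducer $I$ such that every $I(y)$ is a non-empty set of non-negative rationals. We say that $I$ \textbf{certifies from above} the function $\min I(y)$, and \textbf{certifies from below} the function $\max I(y)$.

\begin{lemma}[Lower bound protocol \cite{GS86}]\label{lem:gs}
If $C$ samples $Y$, then a transducer of size $\poly(|C|,1/\eta)$ certifies from below a function $l$ with $(1-\eta)Y(y)\le l(y)\le Y(y)$ for every $y$.
\end{lemma}
\begin{proof}
Let $C$ have $n$ inputs. The Goldwasser--Sipser protocol accepts $(y,K)$ if $|C^{-1}(y)|\ge K$ and rejects if $|C^{-1}(y)|<(1-\eta)K$. Amplify it and fix coins that work for all such pairs. The transducer guesses an accepted $K\in\{0,\dots,2^n\}$ and outputs $(1-\eta)K/2^n$.
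\end{proof}

\subsection{Probabilistic tools}

We use the minimax theorem, Hoeffding's inequality, and Pinsker's inequality in the form $\|Y-Q\|_1\le\sqrt{2\KL(Y\|Q)}$. A \emph{hash function} is an affine map over $\mathbb F_2$, described by its matrix and shift. A uniformly random description gives a pairwise independent function, and so does any prefix of its output.

\begin{lemma}[Leftover hash lemma \cite{HILL99}]\label{lem:lhl}
Suppose that $\Prb[Z=z\mid W=w]\le 2^{-\kappa}$ except with probability $\xi$ over $(z,w)\sim(Z,W)$. If $h$ is an independent random hash function with $a$ output bits, then $(W,h,h(Z))$ is within statistical distance $\xi+2^{(a-\kappa)/2}$ of $(W,h,U_a)$.
\end{lemma}

\subsection{Basic operations on generators}

The following operations are standard; part (ii) is from \cite{Rud97}. We check that they respect the sign of the advantage.

\begin{lemma}\label{lem:ops}\leavevmode
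\begin{enumerate}[label=(\roman*)]
\item Let $R$ be a circuit, $D$ a nondeterministic circuit, and $\rho$ any random string independent of $X$ and $Y$. Some nondeterministic circuit $D'$ of size $O(|D|+|R|)$ has $\adv_{D'}(X,Y)\ge\adv_D(R(X,\rho),R(Y,\rho))$.
\item From a circuit $g:\bits^k\to\bits^{k+1}$ and $\ell>k$ one can compute, in time $\poly(|g|,\ell)$, a circuit $g^{[\ell]}:\bits^k\to\bits^\ell$ with $\Hnh(g)\le\poly(\Hnh(g^{[\ell]}),|g|,\ell)$.
\item Let $g_1,\dots,g_N:\bits^k\to\bits^{k+1}$ have size at most $\sigma$, and put $G(x_1,\dots,x_N)=\bigoplus_a g_a^{[Nk+1]}(x_a)$. Then $\Hnh(g_a)\le\poly(\Hnh(G),\sigma,N)$ for every $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), fix the best value of $\rho$.

For (ii), start with the seed and repeat $\ell-k$ times the step that replaces the first $k$ bits $z$ by $g(z)$. Let $W_j$ be the result of applying $\ell-j$ steps to $U_j$. Then $W_\ell=U_\ell$ and $W_k=g^{[\ell]}(U_k)$. If $\adv_D(W_\ell,W_k)\ge1/s$, then $\adv_D(W_{j+1},W_j)\ge1/(s\ell)$ for some $j$. These two distributions are the images of $U_{k+1}$ and $g(U_k)$ under the same randomised circuit, so (i) applies.

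For (iii), adding the other $N-1$ terms maps the uniform distribution to itself and the output of $g_a^{[Nk+1]}$ to that of $G$. Apply (i) and then (ii).
\end{proof}

\section{Constructing super-bits}\label{sec:construct}

This section turns any sampler into a generator, in such a way that an attack on the generator certifies upper bounds on the probabilities of the sampler.

\begin{definition}[Size verifiers]
A \textbf{$\delta$-size verifier} for a distribution $Y$ on $\bits^\ell$ is a transducer that certifies from above a function $q$ with $\sum_{y\in\bits^\ell}|q(y)-Y(y)|\le\delta$.
\end{definition}

\begin{construction}\label{con}
The input is a circuit $C$ and an integer $m\ge|C|$. By adding unused inputs and zero outputs, regard $C$ as a map $\bits^{m+1}\to\bits^m$. Put $r=m^8$ and $N=r(m+1)$. For $\bar x=(x_1,\dots,x_r)\in\bits^N$ write $C(\bar x)=(C(x_1),\dots,C(x_r))$. For each $a\in[N]$ define
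\[
g_a(\bar x,h,h')=\bigl(h,\ h',\ h(C(\bar x))[1..a],\ h'(\bar x)[1..N+1-a]\bigr),
\]
where $h$ and $h'$ are hash functions with $N+1$ output bits. Each $g_a$ stretches its seed by one bit. The generator $G_{C,m}$ is the combination of $g_1,\dots,g_N$ from Lemma~\ref{lem:ops}(iii).
\end{construction}

The circuit $G_{C,m}$ can be computed in time $\poly(m)$ and stretches its seed by one bit. Its seed length is a fixed polynomial $k(m)$.

\begin{theorem}[Main technical theorem]\label{thm:tech}
If $\Hnh(G_{C,m})\le s$, then the distribution sampled by $C$ has a $(1/m)$-size verifier of size $\poly(s,m)$.
\end{theorem}

For the proof, let $Y=C(U_{m+1})$ and put
\[
\gamma=\frac1{8m^2},\qquad \mathcal X=\{X\text{ a distribution on }\bits^m:\ \Ent(X)\ge\Ent(Y)+\gamma\}.
\]
The members of $\mathcal X$ need not be samplable. We first separate $Y$ from each of them, and then combine the tests.

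\begin{lemma}\label{lem:sep}
Let $m$ be sufficiently large and $a=\lceil r(\Ent(Y)+\gamma/2)\rceil$. Suppose $\Hnh(g_a)\le s\le2^m$. Then for every $X\in\mathcal X$ there is a nondeterministic circuit $D_X$ of size $\poly(s,m)$ with $\adv_{D_X}(X,Y)\ge1/(2sr)$.
\end{lemma}
\begin{proof}
Since $0\le\Ent(Y)\le m$, we have $a\in[N]$. Consider the randomised map
\[
R(\bar y)=(h,\ h',\ h(\bar y)[1..a],\ v),
\]
where $h$, $h'$ and $v\in\bits^{N+1-a}$ are uniform.

\emph{$R(Y^r)$ is $2^{-\Omega(m^2)}$-close to the output of $g_a$.} Given $C(\bar x)=\bar y$, the string $\bar x$ is uniform on a set of size $2^N\prod_jY(y_j)$. The variables $\log(1/Y(y_j))$ are independent, lie in $[0,m+1]$ and have mean $\Ent(Y)$. By Hoeffding's inequality their sum is at most $r(\Ent(Y)+\gamma/4)$, except with probability $2^{-\Omega(r\gamma^2/m^2)}=2^{-\Omega(m^2)}$. In that case the logarithm of the size of the set is at least
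\[
N-r(\Ent(Y)+\gamma/4)\ \ge\ (N+1-a)+r\gamma/4-1 .
\]
As $r\gamma=\Omega(m^6)$, Lemma~\ref{lem:lhl} with $W=C(\bar x)$ lets us replace the last field of $g_a$ by $v$.

\emph{$R(X^r)$ is $2^{-\Omega(m^2)}$-close to uniform.} Put $\varphi(y)=\min\{\log(1/X(y)),3m\}$. Since $u\log(1/u)\le1$ on $(0,1)$,
\[
\Ent(X)-\E[\varphi(X)]=\sum_{0<X(y)<2^{-3m}}X(y)\log\frac{2^{-3m}}{X(y)}\ \le\ 2^{-2m}\ \le\ \gamma/8 .
\]
By Hoeffding's inequality, a sample $\bar y$ of $X^r$ satisfies
\[
\sum_j\varphi(y_j)\ \ge\ r(\Ent(Y)+3\gamma/4)\ \ge\ a+r\gamma/4-1
\]
except with probability $2^{-\Omega(m^2)}$. The probability of $\bar y$ is at most $2^{-\sum_j\varphi(y_j)}$, so Lemma~\ref{lem:lhl} applies again.

Let $D$ witness $\Hnh(g_a)\le s$. The two claims give
\[
\adv_D(R(X^r),R(Y^r))\ \ge\ 1/s-2^{-\Omega(m^2)}\ \ge\ 1/(2s).
\]
Replace the copies of $X$ by copies of $Y$ one at a time. Some replacement lowers the acceptance probability by at least $1/(2sr)$. Lemma~\ref{lem:ops}(i) fixes the other coordinates and the coins of $R$, and gives $D_X$.
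\end{proof}

\begin{lemma}\label{lem:dual}
Suppose that for every $X\in\mathcal X$ some nondeterministic circuit $D$ of size at most $\sigma$ has $\adv_D(X,Y)\ge\eps>0$. Then $Y$ has a $(1/m)$-size verifier of size $\poly(\sigma,m,1/\eps)$.
\end{lemma}
\begin{proof}
If $\mathcal X$ is empty, then $\KL(Y\|U_m)=m-\Ent(Y)<\gamma$, and the constant $q=2^{-m}$ works by Pinsker's inequality. Otherwise $\mathcal X$ is a compact convex set that contains $U_m$.

By the minimax theorem there is a distribution over nondeterministic circuits of size at most $\sigma$ whose expected advantage is at least $\eps$ for all $X\in\mathcal X$ at once. Draw $T=O(m/\eps^2)$ circuits $D_1,\dots,D_T$ from it, and let $F(y)$ be the fraction of them that accept $y$. By Hoeffding's inequality and a union bound, for some choice of these circuits $F(y)$ is within $\eps/4$ of its expectation at every $y$. Then
\begin{equation}\label{eq:gap}
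\E[F(X)]-\E[F(Y)]\ge\eps/2\qquad\text{for all }X\in\mathcal X .
\end{equation}

For $\beta\ge0$ let $Q_\beta(y)=2^{-\beta F(y)}/Z_\beta$, where $Z_\beta$ makes $Q_\beta$ a distribution. Average the identity $\log(1/Q_\beta(y))=\beta F(y)+\log Z_\beta$ once over $Y$ and once over $Q_\beta$, and subtract. This gives
\[
\KL(Y\|Q_\beta)=\Ent(Q_\beta)-\Ent(Y)-\beta\bigl(\E[F(Q_\beta)]-\E[F(Y)]\bigr).
\]
Hence, by \eqref{eq:gap}, whenever $Q_\beta\in\mathcal X$ we have
\begin{equation}\label{eq:kl}
0\le\KL(Y\|Q_\beta)\le\Ent(Q_\beta)-\Ent(Y)-\beta\eps/2 .
\end{equation}
In particular $Q_\beta\notin\mathcal X$ for $\beta>2m/\eps$, whereas $Q_0=U_m\in\mathcal X$. By continuity there is a $\beta$ with $\Ent(Q_\beta)=\Ent(Y)+\gamma$. For this $\beta$, \eqref{eq:kl} gives $\KL(Y\|Q_\beta)\le\gamma$, and so $\|Y-Q_\beta\|_1\le1/(2m)$.

For $0\le j\le T$, let $q_j$ be $\min\{1,2^{-\beta j/T}/Z_\beta\}$ rounded up to a multiple of $2^{-3m}$. These numbers are non-increasing in $j$, and we hardwire them. On input $y$ the verifier guesses a set $S\subseteq[T]$, checks a guessed witness for $D_i(y)$ for each $i\in S$, and outputs $q_{|S|}$. Its least output is $q(y)=q_{TF(y)}$, which is within $2^{-3m}$ of $Q_\beta(y)$. Therefore $\|q-Y\|_1\le1/(2m)+2^{-2m}\le1/m$.
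\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
By Lemma~\ref{lem:ops}(iii), every $g_a$ has $\Hnh(g_a)\le s'$ for some $s'=\poly(s,m)$. If $s'>2^m$, or if $m$ is below an absolute constant, a table of the values $Y(y)$ is a verifier of the required size. Otherwise apply Lemmas~\ref{lem:sep} and~\ref{lem:dual}. Fixing the padded output bits to zero does not increase the error.
\end{proof}

\begin{corollary}\label{cor:gen}
Suppose $(Y_n)$ is samplable and $(1/p(n))$-size verification of $Y_n$ is hard for some polynomial $p$. Then a super-bit exists. It depends only on the sampler and on $p$, and it is uniform if the sampler is.
\end{corollary}
\begin{proof}
Let $C_n$ sample $Y_n$, and take an increasing polynomial $m(n)\ge\max\{|C_n|,p(n)\}$. By Theorem~\ref{thm:tech}, $\Hnh(G_{C_n,m(n)})\ge2^{n^\eps}$ for some $\eps>0$ and all large $n$. Given a seed of length $K$, take the largest $n$ with $k(m(n))\le K$, apply $G_{C_n,m(n)}$ to a prefix, and copy the remaining bits. Since $n=K^{\Omega(1)}$, Lemma~\ref{lem:ops}(i) shows that this is a super-bit.
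\end{proof}

\section{Super one-way functions}

\subsection{From size verification to unique inversion}

Let $f$ be a circuit with $n$ inputs, and let $J$ be the power of two with $n<J\le2n$. The \emph{prefix distribution} of $f$ is that of $(j,f(x),x[1..j])$ for uniform $x\in\bits^n$ and $j\in\{0,\dots,J-1\}$. Here $x[1..j]=x$ for $j>n$, and shorter prefixes are padded with zeros.

\begin{lemma}\label{lem:invert}
If the prefix distribution of $f$ has a $\delta^2/(32n^2)$-size verifier of size $s$, then a transducer of size $\poly(s,|f|,1/\delta)$ uniquely inverts $f$ with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
Put $\eta=\delta/(8n)$. For a string $w$ of length at most $n$, let $P(y,w)$ be the probability that a uniform $x$ extends $w$ and has $f(x)=y$. Multiply the outputs of the verifier, and those of Lemma~\ref{lem:gs}, by $J$. We obtain a function $u$ certified from above and a function $l$ certified from below with
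\[
\sum_{y,w}|u(y,w)-P(y,w)|\le\frac{\delta^2}{16n},\qquad (1-\eta)P(y,w)\le l(y,w)\le P(y,w).
\]
Call $(y,w)$ \emph{bad} if $|u(y,w)-P(y,w)|>\eta P(y,w)$. The sum of $P(y,w)$ over the bad pairs is at most $\delta^2/(16n\eta)=\delta/2$.

For thresholds $\theta\in[0,1)^n$ and $y$ in the image of $f$, define a preimage $x^\theta(y)$ bit by bit. If its first $j-1$ bits are $w$, let $\rho_j=P(y,w0)/P(y,w)$, and let bit $j$ be $0$ exactly when $\theta_j<\rho_j$. For uniform $\theta$ this is a uniform preimage of $y$. So for $y=f(U_n)$, the following two conditions hold together with probability at least $1-\delta/2-4\eta n=1-\delta$:
\begin{enumerate}[label=(\alph*)]
\item $(y,w)$ is not bad for any prefix $w$ of $x^\theta(y)$;
\item $|\theta_j-\rho_j|>2\eta$ for every $j$.
\end{enumerate}
Fix a $\theta$ for which they hold with probability at least $1-\delta$ over $y$.

The transducer $I$ guesses $x$ with $f(x)=y$. For each $j\in[n]$, with $w=x[1..j-1]$, it runs the two certifying transducers to obtain values $u'\ge u(y,w)$ and $l'\le l(y,wx_j)$. It checks that
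\[
l'>\theta_ju'\ \text{ if }x_j=0,\qquad\qquad l'>(1-\theta_j)u'\ \text{ if }x_j=1 .
\]
If all checks pass, it accepts and outputs $x$. The real constants $\theta_j$ and $1-\theta_j$ can be replaced by short rationals: round each down to the nearest number that is $0$ or a possible ratio $l'/u'$.

A check can be passed if and only if it passes with $u'=u(y,w)$ and $l'=l(y,wx_j)$. Suppose $y$ satisfies (a) and (b), and $w=x^\theta(y)[1..j-1]$. Then
\[
\rho_j-2\eta\ \le\ \frac{1-\eta}{1+\eta}\,\rho_j\ \le\ \frac{l(y,w0)}{u(y,w)}\ \le\ \frac{\rho_j}{1-\eta}\ \le\ \rho_j+2\eta ,
\]
and likewise $l(y,w1)/u(y,w)$ is within $2\eta$ of $1-\rho_j$. By (b), the bit $0$ can pass exactly when $\theta_j<\rho_j$, and the bit $1$ exactly when $\theta_j>\rho_j$. Induction on $j$ gives $I(y)=\{x^\theta(y)\}$.
\end{proof}

\subsection{From super-bits to optimal one-wayness}

We now make an inverter choose one member from each of $k$ pairs. In an unknown number of the pairs, both choices are valid.

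Let $L\subseteq\bits^\ell$, let $Y$ be supported on $L$, and let $X$ be any distribution on $\bits^\ell$. For $0\le j<k$ define a distribution $W_j$ on tuples $y=(y_{i,c})_{i\in[k],\,c\in\bits}$ as follows. Pick $b\in\bits^k$ uniformly. Draw $y_{i,c}$ from $Y$ if $i\le j$ or $c=b_i$, and from $X$ otherwise, all independently.

\begin{lemma}\label{lem:tele}
Let $I$ be a transducer such that, for every tuple $y$, each string in $I(y)$ has a designated field $b'\in\bits^k$ with $y_{i,b'_i}\in L$ for all $i$. Then there is a nondeterministic circuit $D$ of size $O(|I|)$ with
\[
\frac1k\sum_{j=0}^{k-1}\Prb\bigl[|I(W_j)|=1\bigr]\ \le\ \frac2k+2\,\adv_D(X,Y)+2\,\Prb[X\in L].
\]
\end{lemma}
\begin{proof}
Let $a_j=\Prb[I(W_j)\ne\emptyset]$, $\sigma_j=\Prb[|I(W_j)|=1]$ and $\xi=\Prb[X\in L]$. Let $\nu\ge0$ be the largest value of $\adv_D(X,Y)$ over nondeterministic circuits of size $O(|I|)$, with a sufficiently large implied constant.

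Fix $1\le j<k$, and consider the event that some string in $I(y)$ has $b'_j=b_j$. Given $y$ and $b_j$, it is recognised by a nondeterministic circuit of size $O(|I|)$.

Under $W_{j-1}$, the string $y_{j,1-b_j}$ lies outside $L$ except with probability $\xi$, and then every output has $b'_j=b_j$. So the event has probability at least $a_{j-1}-\xi$.

Under $W_j$, the bit $b_j$ is independent of $y$. A unique output agrees with it with probability exactly $1/2$. So the event has probability at most $a_j-\sigma_j/2$.

The two experiments differ only in whether $y_{j,1-b_j}$ is drawn from $X$ or from $Y$. Fixing $b$ and the other coordinates, we get $(a_{j-1}-\xi)-(a_j-\sigma_j/2)\le\nu$, that is,
\[
\sigma_j\le2(a_j-a_{j-1})+2(\nu+\xi).
\]
Also $\sigma_0\le2a_0$. The sum telescopes to $\sum_j\sigma_j\le2+2k(\nu+\xi)$.
\end{proof}

\begin{theorem}\label{thm:strong}
If a super-bit exists, then for every $0<\alpha<1$ there is a function $f$ in $\ppoly$ that is hard to invert uniquely with probability $n^{-\alpha}$. It is uniform if the super-bit is.
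\end{theorem}
\begin{proof}
Fix an integer $e>1/(1-\alpha)$ and let $\lambda=\lceil n^{1/e}\rceil$. Lemma~\ref{lem:ops}(ii) gives $G:\bits^\lambda\to\bits^{2\lambda}$ with $\Hnh(G)\ge2^{n^{\Omega(1)}}$. Let $k$ be the largest power of two with $\log k+k(4\lambda+1)\le n$, so that $k=\Theta(n^{1-1/e})$.

The function $f$ reads from its input an index $j\in\{0,\dots,k-1\}$, a string $b\in\bits^k$ and $2k$ strings $z_{i,c}\in\bits^{2\lambda}$, and ignores the rest. It outputs the tuple
\[
y_{i,c}=\begin{cases}G(z_{i,c}[1..\lambda])&\text{if }i\le j\text{ or }c=b_i,\\ z_{i,c}&\text{otherwise.}\end{cases}
\]
Given $j$, this is $W_j$ for $L=\mathrm{Im}(G)$, $Y=G(U_\lambda)$ and $X=U_{2\lambda}$.

Let $I$ be a transducer of size at most $2^{n^\eps}$, for a sufficiently small $\eps>0$. Make it reject whenever its output is not a preimage. This does not lower its success probability, and Lemma~\ref{lem:tele} now applies. The circuit $D$ of the lemma is too small to break $G$, so the success probability is at most $2/k+2^{-n^{\Omega(1)}}+2^{1-\lambda}$. For large $n$ this is less than $n^{-\alpha}$.
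\end{proof}

\subsection{The worst case}

\begin{proposition}\label{prop:worst}
Let $0<\alpha<1$. Suppose there are distributions over polynomial-size transducers $I$ such that, for every satisfiable circuit $\phi$ with $n$ inputs, $I(\phi)$ consists of a single satisfying assignment with probability at least $n^{-\alpha}$. Then $\coNP\subseteq\NP/\poly$. Conversely, this inclusion allows success probability $1$.
\end{proposition}
\begin{proof}
Let $L$ be the set of $\lambda$-bit descriptions of satisfiable circuits, each viewed as having $\lambda$ inputs. For a tuple $y$ of descriptions, let
\[
\phi_y(b,w_1,\dots,w_k)=\bigwedge_{i\in[k]}y_{i,b_i}(w_i).
\]
This circuit has $n=k(\lambda+1)$ inputs. Choose $k=\poly(\lambda)$ so that $n^{-\alpha}\ge4/k$.

Let $X$ and $Y$ be any distributions on the complement of $L$ and on $L$, respectively. For $y$ drawn from any $W_j$, the circuit $\phi_y$ is satisfiable. Fix a transducer that succeeds with probability at least $4/k$ on average over $j$ and $y$, and discard its non-satisfying outputs. Lemma~\ref{lem:tele} gives a circuit of size $\poly(\lambda)$ with $\adv_D(X,Y)\ge1/k$.

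By minimax and sampling, as in Lemma~\ref{lem:dual}, there are $\poly(\lambda)$ such circuits whose accepting fraction $F$ satisfies $F(z)-F(z')\ge1/(2k)$ for all $z\notin L$ and $z'\in L$. Guessing enough accepting witnesses therefore certifies unsatisfiability.

For the converse, guess a satisfying assignment and certify that there is no lexicographically smaller one.
\end{proof}

\section{Characterising super-bits}

\subsection{Planted problems and the main equivalence}

Think of $Y$ as a distribution of instances with a planted solution, and of $X$ as a null distribution on strings of the same length.

\begin{definition}[Refuters]
A \textbf{$\delta$-refuter} for $(X,Y)$ is a nondeterministic circuit $D$ with
\[
\Prb[D\text{ accepts }Y]\le\delta\qquad\text{and}\qquad\Prb[X\notin\supp(Y)\text{ and }D\text{ rejects }X]\le\delta .
\]
\end{definition}

\begin{lemma}\label{lem:refute}
Suppose $Y$ has a $(\delta^2/4)$-size verifier and $X$ has a sampler, both of size at most $s$. Then there are a $\delta$-refuter $D$ for $(X,Y)$ and a nondeterministic circuit $D'$ with $\adv_{D'}(X,Y)\ge\Delta(X,Y)-\delta$, both of size $\poly(s,1/\delta)$.
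\end{lemma}
\begin{proof}
Let $q$ be the function certified by the verifier. Let $l$ be given by Lemma~\ref{lem:gs} for $X$, with $\eta=\delta/4$. Since $q$ is certified from above and $l$ from below, nondeterministic circuits of the stated size accept exactly the sets
\[
A=\{y:q(y)\le\delta\, l(y)/2\}\qquad\text{and}\qquad A'=\{y:q(y)\le l(y)\}.
\]
We have $\Prb[Y\in A]\le\sum_{y\in A}q(y)+\delta^2/4\le\delta$. If $y\notin\supp(Y)\cup A$, then
\[
X(y)\le2l(y)<4q(y)/\delta=4|q(y)-Y(y)|/\delta ,
\]
and these terms sum to at most $\delta$. So the circuit for $A$ is a $\delta$-refuter.

The functions $X-Y$ and $l-q$ are within $\delta/2$ in $\ell_1$ norm. Hence
\[
\sum_{y\in A'}\bigl(X(y)-Y(y)\bigr)\ \ge\ \sum_y\max\{0,l(y)-q(y)\}-\delta/2\ \ge\ \Delta(X,Y)-\delta .\qedhere
\]
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
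\item A super-bit exists.
\item A super one-way function exists.
\item For every $0<\alpha<1$, some function in $\ppoly$ is hard to invert uniquely with probability $n^{-\alpha}$.
\item For some samplable $(Y_n)$ and polynomial $p$, $(1/p(n))$-size verification of $Y_n$ is hard.
\item A robust demi-bit exists.
\item For some samplable $(X_n),(Y_n)$ and polynomial $p$, $(1/p(n))$-refutation of $(X_n,Y_n)$ is hard.
\item For some samplable $(X_n),(Y_n)$ and polynomial $p$, achieving $\adv_D(X_n,Y_n)\ge\Delta(X_n,Y_n)-1/p(n)$ is hard.
\end{enumerate}
They remain equivalent if all generators, functions and samplers are required to be uniform. Each of them excludes $\npq$-natural properties useful against $\ppoly$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:strong} gives (1)$\Rightarrow$(3), and (3)$\Rightarrow$(2) is immediate. Lemma~\ref{lem:invert} gives (2)$\Rightarrow$(4), with $Y_n$ the prefix distribution. Corollary~\ref{cor:gen} gives (4)$\Rightarrow$(1).

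A super-bit $g$ is a demi-bit. It is robust with $p=6$, because a circuit violating robustness would have advantage at least $1/6$. Also $\Delta(U_{n+1},g(U_n))\ge1/2$, so (7) holds with $p=4$. Thus (1) implies (5) and (7).

Suppose $g$ is robust with polynomial $p$, and let $\delta=1/(6p(n))$. A $\delta$-refuter for $(U_{n+1},g(U_n))$ accepts at least a $1/2-\delta\ge1/3$ fraction of all strings, and accepts $g(x)$ for at most a $\delta$ fraction of seeds. So (5)$\Rightarrow$(6). By Lemma~\ref{lem:refute}, each of (6) and (7) implies (4).

Every step preserves uniformity. The last assertion follows from Theorem~\ref{thm:rudich}.
\end{proof}

\subsection{Application to random formulas}

Here a 3CNF is a sequence of $r$ clauses, each an ordered triple of literals over $n$ variables.

\begin{corollary}\label{cor:sat}
Let $7n\ln n\le r(n)\le n^{O(1)}$ and let $p$ be a polynomial. Suppose it is hard to accept a $1-1/p(n)$ fraction of the unsatisfiable 3CNFs while rejecting a $1-1/p(n)$ fraction of the satisfiable ones. Then a super-bit exists.
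\end{corollary}
\begin{proof}
Let $P$ be the planted distribution: choose an assignment $x$, then $r$ independent uniform clauses satisfied by $x$. If $Z(\phi)$ counts satisfying assignments, then $P(\phi)=Z(\phi)/\sum_\psi Z(\psi)$. An assignment at distance $d$ from $x$ falsifies a planted clause with probability $(1-(1-d/n)^3)/7\ge d/(7n)$. Hence
\[
\E_P[Z]\le\sum_{d=0}^n\binom nd e^{-dr/(7n)}\le(1+1/n)^n\le e .
\]
Let $S$ be the number of satisfiable formulas. Every satisfiable $\phi$ has
\[
P(\phi)\ \ge\ \frac1{\sum_\psi Z(\psi)}\ =\ \frac{\E_P[1/Z]}S\ \ge\ \frac1{eS}.
\]

With fair coins we can sample a clause from a given list so that each member gets at least $1-1/r$ times its uniform probability. This gives a samplable $X$ that is pointwise at least a quarter of the uniform distribution. It also gives a samplable $Y\ge P/4$ whose support is the set of satisfiable formulas.

For large $n$ at least half of all formulas are unsatisfiable, since $2^n(7/8)^r\le1/2$. A $\delta$-refuter for $(X,Y)$ therefore rejects at most an $8\delta$ fraction of the unsatisfiable formulas and accepts at most a $4e\delta$ fraction of the satisfiable ones. Taking $\delta=1/(11p(n))$ establishes item (6) of Theorem~\ref{thm:main}.
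\end{proof}

\subsection{Application to time-bounded Kolmogorov complexity}

Fix a universal machine that, given a constant-length prefix naming a multitape machine, simulates $T$ of its steps in $O(T\log T)$ steps. Let $\Kt(z)$ be the length of a shortest program that prints $z$ within $t(|z|)$ steps.

\begin{theorem}\label{thm:kt}
For every polynomial $t(m)\ge m^2$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item A uniform super-bit exists.
\item For some polynomial $p$, it is hard to decide ``$\Kt(z)\ge\kappa$'' correctly on a $1-1/p(m)$ fraction of the pairs $(z,\kappa)\in\bits^m\times[m]$.
\end{enumerate}
Moreover, there is an explicit uniform generator that is a super-bit whenever (a) holds.
\end{theorem}

\begin{proof}
\textbf{(b)$\Rightarrow$(a).} Let $M$ be the power of two with $m\le M<2m$, and let $X$ be uniform on $\bits^m\times[M]$. To sample $Y$, choose $\kappa\in[M]$, $j\in\{0,\dots,M-1\}$ and a program of length $j$ uniformly. If $j<\kappa$ and the program prints some $z\in\bits^m$ within $t(m)$ steps, output $(z,\kappa)$. Otherwise output a dummy value outside $\supp(X)$.

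A pair lies in $\supp(Y)$ exactly when $\Kt(z)<\kappa$, and for $\kappa\le m$ it then has probability at least $M^{-2}2^{-m}$. So a $\delta$-refuter errs on at most $\delta(M^2+M)2^m$ pairs in $\bits^m\times[m]$, a fraction of at most $6m\delta$. Take $\delta=1/(6m\,p(m))$ and apply Lemma~\ref{lem:refute} and Corollary~\ref{cor:gen}.

\medskip\noindent
\textbf{(a)$\Rightarrow$(b).} We prove (b) with $p(m)=m^2$. As in \cite{LP20}, hashing spreads pseudorandom strings out so that they cannot concentrate on the errors of a heuristic.

Stretch the super-bit to a uniform $G:\bits^n\to\bits^{3n}$. Given a large $m$, let $n=\lfloor m^{1/c}\rfloor$, where the constant $c\ge13$ is large enough that $G$ and the hash functions below can be evaluated in time $O(m)$. Put $d=10\lceil\log n\rceil$ and $\kappa=m-d/2$.

Let $D$ be a nondeterministic circuit that errs on at most an $m^{-2}$ fraction of pairs. Let $B$ be the set of $z$ for which it errs on $(z,\kappa)$. Then $|B|/2^m\le1/m\le n^{-13}$.

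For $y\in\bits^{3n}$ and $0\le b\le n$, define the random $m$-bit string
\[
z_b(y)=\bigl(h,\ h',\ h(y)[1..n+d-b],\ v,\ w\bigr).
\]
Here $h:\bits^{3n}\to\bits^{n+d}$ and $h':\bits^n\to\bits^n$ are random hash functions, $v$ is uniform in $\bits^b$, and $w$ is uniform padding. Our test accepts $y$ if $D$ accepts $(z_b(y),\kappa)$ for every $b$.

\emph{Uniform $y$.} Each $z_b(y)$ is $2^{-\Omega(n)}$-close to uniform by Lemma~\ref{lem:lhl}. At most a $2^{-d/2}\le n^{-5}$ fraction of strings have $\Kt(z)<\kappa$. So the test rejects with probability at most $(n+1)(n^{-5}+n^{-13}+2^{-\Omega(n)})=o(1)$.

\emph{Pseudorandom $y$.} Let $b(y)=\max\{0,\lfloor\log|G^{-1}(y)|\rfloor-3\}$, and consider the query with $b=b(y)$. With probability at least $7/8$, some $x\in G^{-1}(y)$ has $h'(x)[1..b]=v$. This is trivial for $b=0$, and otherwise follows from Chebyshev's inequality, as the expected number of such $x$ is at least $8$. In that case $z_b(y)$ can be printed in time $O(m)$ from $(n,b,x,h,h',w)$, so
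\[
\Kt(z_b(y))\le m-d+4\log n+O(1)<\kappa .
\]
The test can then accept only if $z_b(y)\in B$.

For fixed $b$, let $\mu_b(z)=\Prb[b(y)=b\text{ and }z_b(y)=z]$ and $a=n+d-b$. Every $y$ with $b(y)=b$ has probability less than $2^{b+4-n}$. The $m-a$ bits outside the third field of $z_b(y)$ are uniform and independent of $y$. Pairwise independence of $h$ gives
\[
\sum_z\mu_b(z)^2\le2^{a-m}\bigl(2^{b+4-n}+2^{-a}\bigr)\le2^{d+5-m}.
\]
By Cauchy--Schwarz, $\mu_b(B)\le(2^{d+5}n^{-13})^{1/2}=O(n^{-3/2})$. Summing over $b$, the test accepts with probability at most $1/8+o(1)$.

Fixing the coins gives a nondeterministic circuit of size $|D|\cdot\poly(m)$ with advantage at least $1/2$ against $G$. Hence $|D|\ge2^{m^{\Omega(1)}}$, which proves (b).

\medskip
Finally, (a) implies (b) with the fixed choice $t(m)=p(m)=m^2$. For this choice the first half of the proof produces one specific generator.
\end{proof}

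\section{Conclusion and future directions}

Super-bits do not need to be assumed in their full strength. They follow from mild hardness of unique inversion, of size verification, or of refuting a planted problem, and each of these is also necessary. Several questions remain.

\begin{itemize}
\item Does every demi-bit yield a robust one? By Theorem~\ref{thm:main} this is equivalent to Rudich's question of whether demi-bits imply super-bits. Our generator has size polynomial in the inverse of the tolerated error, so it does not reach the zero-error case.
\item Can Corollary~\ref{cor:sat} be proved assuming only that random 3CNFs have no short, fully sound refutations?
\item The seed length of Construction~\ref{con} is a large polynomial. How close can it be brought to the best known for ordinary generators?
\item Lemma~\ref{lem:dual} uses advice. Does the equivalence hold for uniform Arthur--Merlin adversaries?
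\end{itemize}

\end{document}
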